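\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the central limit theorem for the spatial $\Lambda$-Fleming-Viot process with selection}
\author{Claude}
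\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forien and Penington showed that, when reproduction events have small impact, allele frequencies in the spatial $\Lambda$-Fleming-Viot process with selection have Gaussian fluctuations. The limit solves a linear stochastic partial differential equation, whose noise is white if events have a fixed radius and coloured if their radii are heavy-tailed. We give one short proof of both results. It rests on a single martingale identity, tested in turn against a point mass, the solution of a backward equation and a fixed function. It uses neither martingale measures nor estimates on spatial derivatives of solutions, and the initial condition need only be uniformly continuous. One further computation weakens the assumption on the impact parameter in both regimes.
\end{abstract}

\section*{Introduction}

In a population spread over a large region, the frequency of an allele varies from place to place under the joint action of dispersal, selection and genetic drift. The spatial $\Lambda$-Fleming-Viot process \cite{Eth08,BEV10} describes this in $\R^d$ through a Poisson process of reproduction events. Each event covers a ball, in which the offspring of one parent take the place of a fraction of the population, called the impact. Selection acts through occasional events in which the choice of the parent is biased. We write SLFVS for the resulting process.

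Etheridge, V\'eber and Yu \cite{EVY20} obtained the Fisher-KPP equation, and its fractional and stochastic variants, as scaling limits of the SLFVS with small impact and weak selection. Forien and Penington \cite{FP17} then found the fluctuations in the deterministic regime. For events of fixed radius, and up to constants, these solve
\[
dz_t=\big[\Delta z_t-F'(f_t)z_t\big]dt+\sqrt{f_t(1-f_t)}\,dW_t,
\]
where $\partial_tf=\Delta f-F(f)$ and $F$ describes the selection. For heavy-tailed radii the Laplacian becomes fractional and the noise is correlated in space.

Results of this kind go back to Kurtz \cite{Kur71} and Norman \cite{Nor75} for populations without spatial structure. Reaction-diffusion systems on a grid were treated by Kotelenez \cite{Kot88} and Blount \cite{Blo94}. The method of \cite{FP17} was carried over to neutral models with mutation by Forien \cite{For22}, who handles the two regimes together, and by Forien and Wiederhold \cite{FW22}. It relies on convergence theorems for stochastic integrals against martingale measures \cite{Wal86}.

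The purpose of this paper is to prove the two central limit theorems of \cite{FP17} more simply. We keep three ideas from that work: linearising about a deterministic centering term, using test functions which solve the backward linearised equation, and controlling the quadratic error by a Gronwall bound on second moments (which \cite{FP17} adapts from \cite{Nor75}). The simplification comes from the following three changes.

\begin{enumerate}
\item \emph{We estimate the frequency at a point, and not its average over a ball.} Events cover a given point at a finite rate, so point masses are legitimate test functions. The predictable variation of the noise is a Lipschitz function of point values. A single inequality therefore gives its convergence, for white and coloured noise alike, in place of the separate arguments of \cite[Sections 4.5 and 5.5]{FP17}.

\item \emph{We never differentiate a solution in space.} The centering term and the test functions only have to converge, and no rate is required. Both do so by one lemma of the classical Trotter-Kato type (compare \cite[Chapter 1]{EK86}). This replaces the derivative estimates of \cite[Appendices A--C]{FP17}.

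\item \emph{We use the backward equation only at fixed terminal times.} Finite dimensional distributions reduce to the central limit theorem for one real martingale, a device which is standard for particle approximations (see e.g.\ \cite{CDGR16}). Tightness follows from the same fixed-time formula by truncating the drift. Aldous' criterion, Kolmogorov's continuity theorem and martingale measures all drop out, and the uniform law of large numbers becomes a corollary.
\end{enumerate}

Apart from textbook facts, the proof quotes only the martingale central limit theorem and Mitoma's theorem. No estimate from \cite{FP17} is used. We do not revisit the application to the drift load given there, nor the auxiliary statements about abstract martingale problems.

Section~\ref{sec:model} introduces the process and Section~\ref{sec:results} states the theorems. The martingale identity is derived in Section~\ref{sec:mart}, and both central limit theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:weaker}, which is not needed for them, enlarges the range of parameters. The deterministic lemma is proved in the appendix.

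\section{Definition of the model}\label{sec:model}

\subsection{The state space}

There are two types, $1$ and $0$, and $q_t(z)$ is the proportion of type $1$ at $z\in\R^d$ at time $t$. Let $\Xi$ be the set of measurable maps $\R^d\to[0,1]$, modulo equality almost everywhere. Its vague topology is metrised by
\[
d_\Xi(v,w)=\sum_{n\ge1}2^{-n}|\la v-w,\phi_n\ra|,
\]
where $(\phi_n)$ is a separating family in $C_c^\infty(\R^d)$ which is bounded in $L^1$.

Let $V_r$ be the volume of $B(0,r)$. For a function or a finite measure $\phi$, write
\[
A_r\phi(x)=\frac1{V_r}\int_{B(x,r)}\phi\quad(r>0),\qquad A_0\phi=\phi .
\]
The operator $A_r$ is convolution with a symmetric probability measure. The unit mass at $z$ is denoted by $\dirac_z$.

\subsection{The process with selection}

Fix $F\in C^2(\R)$ with $F$, $F'$ and $F''$ bounded. We assume that there are $m\ge1$ and $p:\{0,1\}^m\to[0,1]$ such that $w-F(w)=\E[p(k_1,\dots,k_m)]$ whenever $w\in[0,1]$ and the $k_i$ are independent Bernoulli$(w)$ variables. Genic selection corresponds to $F(w)=w(1-w)$ on $[0,1]$.

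\begin{definition}[SLFVS]\label{def:slfv}
Let $u,s\in(0,1]$ and let $\mu$ be a finite measure on $(0,\infty)$ with $\int V_r\,\mu(dr)<\infty$. Events $(t,x,r)$ form a Poisson process of intensity $dt\,dx\,\mu(dr)$, and each is independently selective with probability $s$. At an event, draw $y_1,\dots,y_m$ independently and uniformly from $B(x,r)$, and draw independent types $k_i\sim\text{Bernoulli}(q_{t-}(y_i))$. The parental type $k$ is $\text{Bernoulli}(p(k_1,\dots,k_m))$ if the event is selective, and is $k_1$ otherwise. Then
\[
q_t(z)=q_{t-}(z)+u\one_{\{|z-x|<r\}}\big(k-q_{t-}(z)\big),\qquad z\in\R^d .
\]
\end{definition}

Given the past and $(t,x,r)$, the parental type is thus $1$ with probability $w-sF(w)$, where $w=A_rq_{t-}(x)$.

\begin{remark}\label{rem:version}
This rule defines $q_t(z)$ at every point, by the usual exploration of potential ancestors \cite{BEV10,EVY20}. Attach to each event the independent variables needed for the draws above. To find the parental type at an event, follow $y_1,\dots,y_m$ backwards in time, and add the $m$ locations of every event which covers a point already being followed. When $n$ points are followed, such events arrive at rate at most $n\int V_r\,\mu(dr)$. The exploration therefore reaches time $0$ after finitely many steps, and almost surely all parental types are determined by $q_0$. Each bounded set meets finitely many events in finite time. Hence $q_t(z)$ is jointly measurable, and is a right-continuous step function of $t$ for every $z$. We work with this version. For uniqueness in law, see \cite{EVY20} and \cite[Section 1.2]{FP17}.
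\end{remark}

\section{Statement of the results}\label{sec:results}

Fix $T>0$, $u,s\in(0,1]$, a uniformly continuous $w_0:\R^d\to[0,1]$, and sequences $\eps_N,\delta_N\in(0,1]$ tending to zero. In each regime we specify $\mu$ and an exponent $\beta$. Let $q^N$ be the SLFVS with impact $u_N=\eps_Nu$, selection parameter $s_N=\delta_N^\beta s$ and initial state $w_0(\delta_N\,\cdot)$, and put
\[
\q^N_t(x)=q^N_{t/(\eps_N\delta_N^\beta)}(x/\delta_N).
\]
In these coordinates, the individual at a given point is replaced through events of radius in $dr$ at a rate $\nu_N(dr)$, given below. The centering term $f^N$ is the solution of
\begin{equation}\label{eq:fN}
\partial_tf^N_t=L_Nf^N_t-G_N(f^N_t),\qquad f^N_0=w_0,
\end{equation}
where
\[
L_Nv=\int(A_r^2v-v)\,\nu_N(dr),\qquad G_N(v)=s_N\int A_rF(A_rv)\,\nu_N(dr).
\]
This is the centering term of \cite{FP17}. As in that paper, the limiting equations are understood in the mild sense, which we spell out in Subsection~\ref{sub:notation}.

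\subsection{Events of fixed radius}

Let $\mu=\dirac_R$ for some $R>0$ and let $\beta=2$. Then $\nu_N=uV_R\delta_N^{-2}\,\dirac_{\delta_NR}$.

\begin{theorem}[Central limit theorem, fixed radius]\label{thm:fixed}
Assume that $\eps_N=o(\delta_N^{d+2})$, and let $f$ solve
\[
\partial_tf_t=uV_R\Big[\frac{R^2}{d+2}\Delta f_t-sF(f_t)\Big],\qquad f_0=w_0 .
\]
Then $\E\sup_{t\le T}d_\Xi(\q^N_t,f_t)\to0$. Moreover $Z^N=(\eps_N\delta_N^{d-2})^{-1/2}(\q^N-f^N)$ converges in distribution in $D([0,T],\cS'(\R^d))$ to the solution of
\[
dz_t=uV_R\Big[\frac{R^2}{d+2}\Delta z_t-sF'(f_t)z_t\Big]dt+uV_R\sqrt{f_t(1-f_t)}\,dW_t,\qquad z_0=0,
\]
where $W$ is space-time white noise.
\end{theorem}

\subsection{Events of stable radii}

Let $\mu(dr)=\one_{\{r\ge1\}}r^{-d-\alpha-1}dr$ for some $\alpha\in(0,2\wedge d)$ and let $\beta=\alpha$. Then $\nu_N(dr)=uV_1\one_{\{r\ge\delta_N\}}r^{-\alpha-1}dr$. The operator
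\[
\mathcal D^\alpha\phi=V_1\int_0^\infty(A_r^2\phi-\phi)\,\frac{dr}{r^{\alpha+1}}
\]
is a positive multiple of $-(-\Delta)^{\alpha/2}$.

\begin{theorem}[Central limit theorem, stable radii]\label{thm:stable}
Assume that $\eps_N=o(\delta_N^{2\alpha})$, and let $f$ solve
\[
\partial_tf_t=u\Big[\mathcal D^\alpha f_t-\frac{sV_1}{\alpha}F(f_t)\Big],\qquad f_0=w_0 .
\]
Then $\E\sup_{t\le T}d_\Xi(\q^N_t,f_t)\to0$. Moreover $Z^N=\eps_N^{-1/2}(\q^N-f^N)$ converges in distribution in $D([0,T],\cS'(\R^d))$ to the solution of
\[
dz_t=u\Big[\mathcal D^\alpha z_t-\frac{sV_1}{\alpha}F'(f_t)z_t\Big]dt+u\,dW^\alpha_t,\qquad z_0=0,
\]
where $W^\alpha$ is a Gaussian noise, white in time, whose covariation measure has density
\[
\int_0^\infty\int_{B(y,r)\cap B(z,r)}\Big[A_rf_t(x)\big(1-f_t(y)-f_t(z)\big)+f_t(y)f_t(z)\Big]dx\,\frac{dr}{r^{d+\alpha+1}}
\]
with respect to $dy\,dz\,dt$.
\end{theorem}

These are the theorems of \cite[Sections 2.1 and 2.2]{FP17}, where $w_0$ is required to have four and two bounded derivatives respectively.

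\subsection{A larger range of impact parameters}

\begin{theorem}\label{thm:weaker}
The conclusions of Theorem~\ref{thm:fixed} hold as soon as
\[
\eps_N=o(\delta_N)\ \ (d=1),\qquad \eps_N(\log\delta_N)^2\to0\ \ (d=2),\qquad \eps_N=o(\delta_N^{d-2})\ \ (d\ge3).
\]
Those of Theorem~\ref{thm:stable} hold as soon as $\eps_N(\log\delta_N)^2\to0$.
\end{theorem}

For fixed radius and $d=1$ one cannot allow $\eps_N=\delta_N$, since with genic selection the limit of $\q^N$ is then the stochastic Fisher-KPP equation \cite{EVY20}.

\section{A martingale identity for the SLFVS}\label{sec:mart}

\subsection{Common notation for the two regimes}\label{sub:notation}

Let $\cM$ be the space of finite signed measures on $\R^d$, with the total variation norm $\|\cdot\|_1$. Let $L^{1,2}=L^1\cap L^2\subset\cM$, with norm $\|\phi\|_{1,2}=\|\phi\|_1+\|\phi\|_2$. Constants $C$ never depend on $N$ or on the time and space variables.

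Write $Z^N=(\q^N-f^N)/\sigma_N$, and set
\[
\lambda_N=\nu_N(\R_+),\qquad \kappa=s_N\lambda_N,\qquad \rho_N(dr)=\sigma_N^{-2}u_NV_r\,\nu_N(dr).
\]
The table gives these quantities, and defines $L$ and $\rho$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{fixed radius}&\text{stable radii}\\\hline
\sigma_N^2&\eps_N\delta_N^{d-2}&\eps_N\\
\lambda_N&uV_R\delta_N^{-2}&uV_1\delta_N^{-\alpha}/\alpha\\
\kappa&usV_R&usV_1/\alpha\\
\rho_N&u^2V_R^2\,\dirac_{\delta_NR}&u^2V_1^2\one_{\{r\ge\delta_N\}}r^{d-\alpha-1}dr\\
\rho&u^2V_R^2\,\dirac_0&u^2V_1^2\,r^{d-\alpha-1}dr\\
L&uV_R\frac{R^2}{d+2}\Delta&u\mathcal D^\alpha
\end{array}
\]
In both columns $s_N\nu_N\to\kappa\dirac_0$ weakly on $[0,\infty)$, and $\int(1\wedge V_r^{-1})\rho_N(dr)\le C$. In both theorems the hypothesis on $\eps_N$ says exactly that $u_N\lambda_N=o(\sigma_N)$.

We have $A_r^2\phi=\E\,\phi(\cdot+rY)$, where $Y$ is the sum of two independent uniform points of $B(0,1)$. This variable is bounded and symmetric, with covariance $\frac2{d+2}I$. For $\phi\in\cS(\R^d)$, Taylor's formula gives $A_r^2\phi-\phi=\frac{r^2}{d+2}\Delta\phi+O(r^4)$ in $L^{1,2}$. Since also $\|A_r^2\phi-\phi\|_{1,2}\le2\|\phi\|_{1,2}$, it follows in both regimes that
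\begin{equation}\label{eq:LN}
L_N\phi\to L\phi\quad\text{in }L^{1,2},\qquad\phi\in\cS(\R^d).
\end{equation}
The same expansion applied to $e^{i\xi\cdot x}$ shows that the symbol $-\psi_N(\xi)$ of $L_N$ converges pointwise to the symbol $-\psi(\xi)$ of $L$. The semigroups $P^N_t=e^{tL_N}$ and $P_t=e^{tL}$ act by convolution with probability measures whose Fourier transforms are $e^{-t\psi_N}$ and $e^{-t\psi}$. Note that $L_N$ is a bounded operator on $\cM$ and on $L^{1,2}$.

\paragraph{The noise.}
If $k$ is Bernoulli$(\pi)$, then $\E[(k-a)(k-b)]=g(\pi,a,b)$, where
\[
g(\pi,a,b)=\pi(1-a-b)+ab .
\]
On $[0,1]^3$ we have $|g|\le1$, and $g$ is $1$-Lipschitz in each variable. For measurable $\pi,w:\R^d\to[0,1]$ and $\phi\in\cM$, put
\begin{align}
\Gamma_r(\pi,w;\phi)&=\int_{\R^d}\frac1{V_r^2}\iint_{B(x,r)^2}g\big(\pi(x),w(y),w(z)\big)\,\phi(dy)\phi(dz)\,dx\label{eq:Gamma1}\\
&=\int_{\R^d}\Big\{\pi\,\big[A_r((1-w)\phi)\big]^2+(1-\pi)\big[A_r(w\phi)\big]^2\Big\}dx .\label{eq:Gamma2}
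\end{align}
For $\phi\in L^2$, the second line also defines $\Gamma_0$. By Young's inequality,
\begin{equation}\label{eq:Gammabound}
0\le\Gamma_r(\pi,w;\phi)\le\big\|A_r|\phi|\big\|_2^2\le\min\big(\|\phi\|_2^2,\ \|\phi\|_1^2/V_r\big).
\end{equation}
Set
\[
Q_t(\phi)=\int\Gamma_r(A_rf_t,f_t;\phi)\,\rho(dr).
\]
(That $0\le f\le1$ follows from \eqref{eq:pointwise} below.) For fixed radius, $Q_t(\phi)=u^2V_R^2\int f_t(1-f_t)\phi^2$. For stable radii, \eqref{eq:Gamma1} shows that the kernel of $Q_t$ is $u^2$ times the density in Theorem~\ref{thm:stable}. In either theorem, then, the noise term is the centred Gaussian linear functional $\cW$ on $L^2([0,T],L^{1,2})$ with
\[
\E\,\cW(\varphi)^2=\int_0^TQ_\tau(\varphi_\tau)\,d\tau .
\]

\paragraph{The limiting equations.}
The function $f$ is the solution of $f_t=P_tw_0-\kappa\int_0^tP_{t-\tau}F(f_\tau)\,d\tau$. Let $\cB_t\phi=\kappa F'(f_t)\phi$. For $\phi\in L^{1,2}$, let $U_{\tau,t}\phi$ solve the backward equation
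\begin{equation}\label{eq:U}
U_{\tau,t}\phi=P_{t-\tau}\phi-\int_\tau^tP_{\tau'-\tau}\,\cB_{\tau'}U_{\tau',t}\phi\,d\tau',\qquad\tau\le t,
\end{equation}
and set $U_{\tau,t}\phi=0$ for $\tau>t$. The mild solution of $dz_t=(L-\cB_t)z_t\,dt+d\cW_t$, $z_0=0$, is given by the variation of constants formula
\begin{equation}\label{eq:z}
\la z_t,\phi\ra=\cW(U_{\cdot,t}\phi).
\end{equation}
This is the limit identified in \cite[Sections 4.6 and 5.6]{FP17}; see also Remark~\ref{rem:weak}.

\subsection{The identity}

From now on we omit the superscript $N$ from $\q$, $Z$ and the martingales $M$. An event $(\tau,x,r)$ of the rescaled process changes $\q$ by
\[
J(z)=u_N\one_{\{|z-x|<r\}}\big(k-\q_{\tau-}(z)\big).
\]
Here $k=1$ with conditional probability $\pi^r_{\tau-}(x)$, where $\pi^r_\tau=A_r\q_\tau-s_NF(A_r\q_\tau)$. For a piecewise continuous $\varphi:[0,T]\to\cM$, let $M_t(\varphi)$ be the compensated sum of $\sigma_N^{-1}\la J,\varphi_\tau\ra$ over the events with $\tau\le t$. It is linear in $\varphi$.

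\begin{proposition}\label{prop:identity}
The process $M(\varphi)$ is a square integrable martingale. Its jumps are bounded by $u_N\sigma_N^{-1}\sup_\tau\|\varphi_\tau\|_1$, and its predictable variation is
\begin{equation}\label{eq:bracket}
\la M(\varphi)\ra_t=\int_0^t\int\Gamma_r(\pi^r_\tau,\q_\tau;\varphi_\tau)\,\rho_N(dr)\,d\tau .
\end{equation}
If $\varphi$ is continuously differentiable on $[0,t]$, then
\begin{equation}\label{eq:identity}
\la Z_t,\varphi_t\ra=\int_0^t\Big\{\la Z_\tau,\dot\varphi_\tau+L_N\varphi_\tau\ra-\sigma_N^{-1}\big\la G_N(\q_\tau)-G_N(f^N_\tau),\varphi_\tau\big\ra\Big\}d\tau+M_t(\varphi).
\end{equation}
\end{proposition}

\begin{proof}
Rescaled events have intensity $d\tau\,dx\,\nu_N(dr)/(u_NV_r)$. For every $z$, the expected sum of $|J(z)|$ up to time $T$ is therefore at most $T\lambda_N$, and the sums below converge absolutely. Average over $k$ and integrate in $x$ and $r$. Then $J(z)$ gives
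\[
\int\big(A_r\pi^r_{\tau-}(z)-\q_{\tau-}(z)\big)\nu_N(dr)=\big(L_N\q_{\tau-}-G_N(\q_{\tau-})\big)(z),
\]
and $\la J,\phi\ra^2$ gives $u_N\int V_r\Gamma_r(\pi^r_{\tau-},\q_{\tau-};\phi)\,\nu_N(dr)$. The latter is at most $u_N\lambda_N\|\phi\|_1^2$ by \eqref{eq:Gammabound}. The statements about $M(\varphi)$ follow from the isometry for compensated Poisson integrals.

Since $\q_t$ is $w_0$ plus the sum of its jumps, Fubini's theorem gives
\[
\la\q_t,\varphi_t\ra=\la w_0,\varphi_0\ra+\int_0^t\la\q_\tau,\dot\varphi_\tau\ra\,d\tau+\sum_{\tau\le t}\la J,\varphi_\tau\ra .
\]
The last sum equals $\int_0^t\la L_N\q_\tau-G_N(\q_\tau),\varphi_\tau\ra\,d\tau+\sigma_NM_t(\varphi)$. By \eqref{eq:fN}, $f^N$ satisfies the same equation without the martingale. Subtracting, and using the symmetry of $L_N$, we obtain \eqref{eq:identity}.
\end{proof}

By \eqref{eq:Gammabound} and the bound on $\rho_N$,
\begin{equation}\label{eq:ML2}
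\int\big\|A_r|\phi|\big\|_2^2\,\rho_N(dr)\le C\|\phi\|_{1,2}^2,\qquad\text{and so}\qquad\E M_T(\varphi)^2\le C\sup_\tau\|\varphi_\tau\|_{1,2}^2 .
\end{equation}

\section{Proof of Theorems~\ref{thm:fixed} and~\ref{thm:stable}}\label{sec:proof}

We rely on two classical results.

\begin{theorem}[{\cite[Theorem VIII.3.11]{JS87}}]\label{thm:mclt}
Let $X^N$ be real square integrable martingales started from $0$, with jumps bounded by constants which tend to zero. Suppose that $\la X^N\ra_t\to v(t)$ in probability for each $t\le T$, with $v$ deterministic and continuous. Then $X^N$ converges in distribution in $D([0,T],\R)$ to the continuous centred Gaussian martingale with variance $v$.
\end{theorem}

\begin{theorem}[{Mitoma \cite{Mit83}; see \cite[Theorem 6.15]{Wal86}}]\label{thm:mitoma}
Let $X^N$ have paths in $D([0,T],\cS'(\R^d))$. Suppose that $\la X^N,\phi\ra$ is tight in $D([0,T],\R)$ for each $\phi\in\cS(\R^d)$, and that all vectors $(\la X^N_{t_j},\phi_j\ra)_{j\le n}$ with $t_j\in[0,T]$ and $\phi_j\in\cS(\R^d)$ converge in distribution. Then $X^N$ converges in distribution in $D([0,T],\cS'(\R^d))$.
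\end{theorem}

Define
\begin{equation}\label{eq:theta}
\theta_N=u_N\int_0^T\int V_r\,\big\|A_rP^N_\tau\dirac_0\big\|_2^2\,\nu_N(dr)\,d\tau .
\end{equation}
Since $P^N_\tau\dirac_0$ is a probability measure, \eqref{eq:Gammabound} gives $\theta_N\le Tu_N\lambda_N$. The hypothesis of either theorem thus implies
\begin{equation}\label{eq:hyp}
\sigma_N\to0,\qquad u_N/\sigma_N\to0,\qquad\eta_N:=\theta_N/\sigma_N\to0 .
\end{equation}
We shall use it only through \eqref{eq:hyp}.

\subsection{A pointwise estimate}

Write $e_t=\q_t-f^N_t$.

\begin{lemma}\label{lem:pointwise}
For all $t\le T$ and $z\in\R^d$, $\ \E[e_t(z)^2]\le C\theta_N$.
\end{lemma}

\begin{proof}
Take $\varphi_\tau=P^N_{t-\tau}\dirac_z$ in \eqref{eq:identity}. Then $\dot\varphi+L_N\varphi=0$, so
\[
e_t(z)=-\int_0^t\big\la G_N(\q_\tau)-G_N(f^N_\tau),\varphi_\tau\big\ra\,d\tau+\sigma_NM_t(\varphi).
\]
By \eqref{eq:bracket} and \eqref{eq:Gammabound}, the last term has second moment at most $\theta_N$. Let $\ell(t)$ be the supremum of $\E[e_\tau(y)^2]^{1/2}$ over $\tau\le t$ and $y\in\R^d$; it is finite because $\q$ and $f^N$ are bounded. The integrand is at most $\kappa\|F'\|_\infty$ times the average of $|e_\tau|$ under a deterministic probability measure. Minkowski's inequality therefore gives
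\[
\ell(t)\le\kappa\|F'\|_\infty\int_0^t\ell(\tau)\,d\tau+\theta_N^{1/2},
\]
and Gronwall's lemma concludes.
\end{proof}

\subsection{Time dependent test functions}

The derivative of $G_N$ at $f^N_t$ is the symmetric operator
\[
\cB^N_t\phi=s_N\int A_r\big[F'(A_rf^N_t)\,A_r\phi\big]\,\nu_N(dr),
\]
whose norm on $L^{1,2}$ is at most $\kappa\|F'\|_\infty$. Define $U^N$ by \eqref{eq:U} with $P^N,\cB^N$ in place of $P,\cB$. As $L_N$ is bounded, $\varphi_\tau=U^N_{\tau,t}\phi$ is continuously differentiable on $[0,t]$, with
\[
\dot\varphi_\tau+(L_N-\cB^N_\tau)\varphi_\tau=0,\qquad\varphi_t=\phi .
\]
Gronwall's lemma applied to \eqref{eq:U} gives $\|U^N_{\tau,t}\phi\|_{1,2}\le C\|\phi\|_{1,2}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:det}
We have $\sup_{t\le T}\|f^N_t-f_t\|_\infty\to0$. For each $t\le T$ and $\phi\in L^{1,2}$, we also have $\cB^N_t\phi\to\cB_t\phi$ and $U^N_{\tau,t}\phi\to U_{\tau,t}\phi$ in $L^{1,2}$, the latter uniformly in $\tau$.
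\end{lemma}

Together with Lemma~\ref{lem:pointwise}, this yields
\begin{equation}\label{eq:pointwise}
\omega_N:=\sup_{t\le T,\ z\in\R^d}\E\,|\q_t(z)-f_t(z)|\to0 .
\end{equation}

We now linearise. Define $\cR_t$ by $\sigma_N^{-1}\big(G_N(\q_t)-G_N(f^N_t)\big)=\cB^N_tZ_t-\cR_t$. By Taylor's formula and Jensen's inequality,
\[
|\cR_t|\le\frac{\|F''\|_\infty}{2\sigma_N}\,s_N\int A_r^2(e_t^2)\,\nu_N(dr).
\]
Lemma~\ref{lem:pointwise} then gives $\E|\cR_t(z)|\le C\eta_N$, and \eqref{eq:identity} reads
\begin{equation}\label{eq:linear}
\la Z_t,\varphi_t\ra=\int_0^t\Big\{\big\la Z_\tau,\dot\varphi_\tau+(L_N-\cB^N_\tau)\varphi_\tau\big\ra+\la\cR_\tau,\varphi_\tau\ra\Big\}d\tau+M_t(\varphi).
\end{equation}
The choice $\varphi_\tau=U^N_{\tau,t}\phi$ removes the first term. Recalling that this function vanishes for $\tau>t$, we get
\begin{equation}\label{eq:key}
\E\,\big|\la Z_t,\phi\ra-M_T(U^N_{\cdot,t}\phi)\big|\le C\eta_N\|\phi\|_{1,2},\qquad t\le T,\ \phi\in L^{1,2}.
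\end{equation}

\subsection{Convergence of the martingales}

\begin{lemma}\label{lem:mart}
Let $\varphi:[0,T]\to L^{1,2}$ be piecewise continuous. Then $M(\varphi)$ converges in distribution in $D([0,T],\R)$ to the continuous centred Gaussian martingale with variance $\int_0^tQ_\tau(\varphi_\tau)\,d\tau$.
\end{lemma}

\begin{proof}
The jumps are $O(u_N/\sigma_N)$, so by Theorem~\ref{thm:mclt} it is enough to find the limit of \eqref{eq:bracket}. Since $g$ is $1$-Lipschitz in each variable, \eqref{eq:Gamma1} and \eqref{eq:pointwise} give
\[
\E\,\big|\Gamma_r(\pi^r_\tau,\q_\tau;\phi)-\Gamma_r(A_rf_\tau,f_\tau;\phi)\big|\le\big(3\omega_N+s_N\|F\|_\infty\big)\big\|A_r|\phi|\big\|_2^2 .
\]
By \eqref{eq:ML2}, $\la M(\varphi)\ra_t$ therefore differs by $o(1)$ in $L^1$ from the deterministic quantity
\[
\int_0^t\int\Gamma_r(A_rf_\tau,f_\tau;\varphi_\tau)\,\rho_N(dr)\,d\tau .
\]
The inner integral is bounded, again by \eqref{eq:ML2}, and it tends to $Q_\tau(\varphi_\tau)$. For stable radii this is monotone convergence. For fixed radius it is the continuity of \eqref{eq:Gamma2} at $r=0$, which holds because $A_rf_\tau\to f_\tau$ uniformly and $A_r\to I$ strongly on $L^2$. Dominated convergence in $\tau$ finishes the proof.
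\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
For each $\phi\in\cS(\R^d)$, the processes $\la Z,\phi\ra$ are tight in $D([0,T],\R)$.
\end{lemma}

\begin{proof}
With the constant test function $\phi$, \eqref{eq:linear} becomes
\[
\la Z_t,\phi\ra=M_t(\phi)+\int_0^tb_\tau\,d\tau,\qquad b_\tau=\big\la Z_\tau,(L_N-\cB^N_\tau)\phi\big\ra+\la\cR_\tau,\phi\ra .
\]
By \eqref{eq:LN}, the functions $(L_N-\cB^N_\tau)\phi$ are bounded in $L^{1,2}$. So, by \eqref{eq:key} and \eqref{eq:ML2}, for each $\tau$ there is a variable $\tilde b_\tau$ with $\E\tilde b_\tau^2\le C$ and $\E|b_\tau-\tilde b_\tau|\le C\eta_N$, where $C$ now depends on $\phi$. Hence $\E(|b_\tau|-K)^+\le C(K^{-1}+\eta_N)$ for every $K>0$. Taking $K=h^{-1/2}$,
\[
\E\sup_{|t-t'|\le h}\Big|\int_t^{t'}b_\tau\,d\tau\Big|\le Kh+\int_0^T\E(|b_\tau|-K)^+d\tau\le C\big(h^{1/2}+\eta_N\big).
\]
The processes $\int_0^\cdot b_\tau\,d\tau$ are thus tight in $C([0,T],\R)$. By Lemma~\ref{lem:mart}, $M(\phi)$ converges to a continuous process, so the sum is tight.
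\end{proof}

\subsection{End of the proof}

Let $t_1,\dots,t_n\in[0,T]$ and $\phi_1,\dots,\phi_n\in\cS(\R^d)$, and put $\varphi_\tau=\sum_jU_{\tau,t_j}\phi_j$. By \eqref{eq:key}, Lemma~\ref{lem:det} and \eqref{eq:ML2},
\[
\E\,\Big|\sum_j\la Z_{t_j},\phi_j\ra-M_T(\varphi)\Big|\to0 .
\]
By Lemma~\ref{lem:mart}, $M_T(\varphi)$ converges in distribution to $\cW(\varphi)$, which is $\sum_j\la z_{t_j},\phi_j\ra$ by \eqref{eq:z}. As the $\phi_j$ may be multiplied by arbitrary scalars, the finite dimensional distributions of $Z$ converge to those of $z$. The paths of $Z$ are c\`adl\`ag in $\cS'(\R^d)$ by Remark~\ref{rem:version} and dominated convergence. Lemma~\ref{lem:tight} and Theorem~\ref{thm:mitoma} now give the central limit theorem.

For the law of large numbers, let $\phi_n$ be one of the functions defining $d_\Xi$. By Lemmas~\ref{lem:tight} and~\ref{lem:det},
\[
\sup_{t\le T}|\la\q_t-f_t,\phi_n\ra|\le\sigma_N\sup_{t\le T}|\la Z_t,\phi_n\ra|+\|\phi_n\|_1\sup_{t\le T}\|f^N_t-f_t\|_\infty\to0
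\]
in probability. The left side is at most $\sup_n\|\phi_n\|_1$, so $\E\sup_{t\le T}d_\Xi(\q_t,f_t)\to0$ by dominated convergence. Theorems~\ref{thm:fixed} and~\ref{thm:stable} are proved.\qed

\begin{remark}\label{rem:weak}
The limit also satisfies the weak form of the equation. Since $U^N$ is the propagator of a linear differential equation with bounded coefficients,
\[
U^N_{\tau,t}\phi=\phi+\int_\tau^tU^N_{\tau,t'}(L_N-\cB^N_{t'})\phi\,dt',\qquad\tau\le t .
\]
For $\phi\in\cS(\R^d)$ this passes to the limit by \eqref{eq:LN} and Lemma~\ref{lem:det}. Applying $\cW$, we find
\[
\la z_t,\phi\ra=\int_0^t\la z_{t'},(L-\cB_{t'})\phi\ra\,dt'+\cW(\one_{[0,t]}\phi).
\]
\end{remark}

\section{Smaller populations - proof of Theorem~\ref{thm:weaker}}\label{sec:weaker}

A larger impact corresponds to a lower population density. To allow it, we only need a better bound on $\theta_N$ than $Tu_N\lambda_N$. For fixed radius let $c_N$ be $\delta_N^{-1}$, $\log(e/\delta_N)$ or $1$, according as $d=1$, $d=2$ or $d\ge3$. For stable radii let $c_N=\log(e/\delta_N)$. These are the orders of magnitude found for the drift load in \cite[Section 2.3]{FP17}. The hypothesis of Theorem~\ref{thm:weaker} is that $\eps_Nc_N=o(\sigma_N)$, and it implies the first two conditions in \eqref{eq:hyp}. The following lemma gives the third, and with it the theorem.

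\begin{lemma}
In both regimes, $\theta_N\le C\eps_Nc_N$.
\end{lemma}

\begin{proof}
Let $\chi(\xi)=\E e^{i\xi\cdot Y}\in[0,1]$, with $Y$ as in Subsection~\ref{sub:notation}, and let $c>0$ denote constants independent of $N$. Since $Y$ has a density and finite variance, $1-\chi(\xi)\ge c(1\wedge|\xi|^2)$. Therefore
\[
\psi_N(\xi)=\int\big(1-\chi(r\xi)\big)\nu_N(dr)\ge c\,\big(|\xi|\wedge\delta_N^{-1}\big)^\beta ;
\]
for stable radii, restrict the integral to $r\ge\delta_N\vee|\xi|^{-1}$. Thus $e^{-2\tau\psi_N(\xi)}\le e^{-c\tau\delta_N^{-\beta}}+e^{-c\tau|\xi|^\beta}$. By Plancherel's theorem, $V_r(2\pi)^{-d}\int\chi(r\xi)\,d\xi=1$ and
\[
V_r\|A_rP^N_\tau\dirac_0\|_2^2=\frac{V_r}{(2\pi)^d}\int\chi(r\xi)e^{-2\tau\psi_N(\xi)}d\xi\le e^{-c\tau\delta_N^{-\beta}}+C\big(1\wedge r^d\tau^{-d/\beta}\big).
\]
Insert this into \eqref{eq:theta} and use $\lambda_N\delta_N^\beta\le C$ to obtain
\[
\theta_N\le C\eps_N\Big(1+\int r^\beta\int_0^{T/r^\beta}\big(1\wedge t^{-d/\beta}\big)dt\ \nu_N(dr)\Big).
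\]
For fixed radius the double integral is $C\int_0^{T/(\delta_NR)^2}(1\wedge t^{-d/2})\,dt\le Cc_N$. For stable radii we have $d>\alpha$, so it is at most $C\int_{\delta_N}^\infty(r^\alpha\wedge1)r^{-\alpha-1}dr\le Cc_N$.
\end{proof}

\appendix
\section{The centering term and the test functions}\label{app}

Let $X$ be either $L^{1,2}$ or the space $C_u$ of bounded uniformly continuous functions with the supremum norm. Translations act isometrically and strongly continuously on $X$. So if probability measures converge weakly, their convolutions with any $v\in X$ converge in $X$. In particular $r\mapsto A_rv$ is continuous on $[0,\infty)$. Moreover, if $t_N\to t$ then $e^{-t_N\psi_N}$ and $e^{-t_N\psi}$ both tend to $e^{-t\psi}$ pointwise, and L\'evy's continuity theorem gives
\begin{equation}\label{eq:PN}
\sup_{t\le T}\|(P^N_t-P_t)v\|_X\to0,\qquad v\in X .
\end{equation}

\begin{lemma}\label{lem:stability}
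Let $H^N,H:[0,T]\times X\to X$ be continuous and $K$-Lipschitz in the second variable, with $\|H^N_t(0)\|_X\le K$. Suppose that $H^N_t(v)\to H_t(v)$ for all $t$ and $v$. Then, for $v_0\in X$, the equations
\[
v^N_t=P^N_tv_0+\int_0^tP^N_{t-\tau}H^N_\tau(v^N_\tau)\,d\tau,\qquad v_t=P_tv_0+\int_0^tP_{t-\tau}H_\tau(v_\tau)\,d\tau
\]
have unique solutions in $C([0,T],X)$, and $\sup_{t\le T}\|v^N_t-v_t\|_X\to0$.
\end{lemma}

\begin{proof}
The semigroups are contractions, so Picard iteration gives existence and uniqueness. Subtracting the equations, $\|v^N_t-v_t\|_X\le K\int_0^t\|v^N_\tau-v_\tau\|_X\,d\tau+a_N$, where
\[
a_N=\sup_{t\le T}\|(P^N_t-P_t)v_0\|_X+\int_0^T\Big(\|H^N_\tau(v_\tau)-H_\tau(v_\tau)\|_X+\sup_{t\le T}\|(P^N_t-P_t)H_\tau(v_\tau)\|_X\Big)d\tau .
\]
By \eqref{eq:PN} and dominated convergence, $a_N\to0$. Gronwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
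Recall that $s_N\nu_N\to\kappa\dirac_0$ weakly. For $v\in C_u$, the map $r\mapsto A_rF(A_rv)$ is bounded and continuous in $C_u$, so $G_N(v)\to\kappa F(v)$. Lemma~\ref{lem:stability} with $X=C_u$ and $H^N=-G_N$ gives the convergence of $f^N$.

Next, replacing $f^N_t$ by $f_t$ in $\cB^N_t\phi$ changes it by at most $\kappa\|F''\|_\infty\|f^N_t-f_t\|_\infty\|\phi\|_{1,2}$ in $L^{1,2}$. The map $r\mapsto A_r[F'(A_rf_t)A_r\phi]$ is bounded and continuous in $L^{1,2}$, so $\cB^N_t\phi\to\cB_t\phi$. Finally, for fixed $t$, apply Lemma~\ref{lem:stability} on $[0,t]$ with $X=L^{1,2}$ and $H^N_\tau=-\cB^N_{t-\tau}$. The solutions are $v^N_\tau=U^N_{t-\tau,t}\phi$ and $v_\tau=U_{t-\tau,t}\phi$.
\end{proof}

\end{document}
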